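\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\MB}{\mathbb{MB}}
\newcommand{\wS}{\widetilde\Sigma}

\begin{document}

\title[The Hersch--Payne--Schiffer inequality without orientability]{The Hersch--Payne--Schiffer inequality on non-orientable surfaces and the conformal Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact non-orientable surface of genus $\gamma$ with $l$ boundary components. We prove that the $k$-th normalized Steklov eigenvalue of any metric on $\Sigma$ is less than $2\pi(k+\gamma+l)$. This answers a question of Medvedev. The coefficient of $k$ is optimal in every conformal class, and for $k\geq\gamma+l$ the topological term is optimal up to a factor $3/2$. The test functions are minimal surfaces in $\mathbb C^2$ with a prescribed twistor lift. We also compute the entire conformal Steklov spectrum of every M\"obius band whose modulus is at least that of the critical M\"obius band.
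\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\Sigma,g)$ be a compact connected Riemannian surface with smooth non-empty boundary. A number $\sigma$ is a \emph{Steklov eigenvalue} if the problem
$$
\begin{cases}
\Delta u=0&\text{in $\Sigma$},\\
\frac{\partial u}{\partial n}=\sigma u&\text{on $\partial\Sigma$}
\end{cases}
$$
has a non-zero solution. We list the eigenvalues with multiplicity,
$$
0=\sigma_0(g)<\sigma_1(g)\leq\sigma_2(g)\leq\ldots,
$$
and normalize them by the length of the boundary: $\overline\sigma_k(\Sigma,g)=\sigma_k(g)L_g(\partial\Sigma)$. Throughout the paper $k\geq1$.

On the disc one has $\overline\sigma_k\leq2\pi k$. This is due to Weinstock \cite{We} for $k=1$ and to Hersch, Payne and Schiffer \cite{HPS} for all $k$, and it is sharp by \cite{GP10}. For an orientable surface of genus $\gamma$ with $l$ boundary components the bound $2\pi k(\gamma+l)$ was obtained in \cite{FS11} for $k=1$ and in \cite{GP12} for all $k$. Karpukhin then showed that the topology contributes only an additive constant.

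\begin{theorem}[\cite{Ka}]\label{orientable}
If $\Sigma$ is orientable, of genus $\gamma$ and with $l$ boundary components, then
$$
\overline\sigma_k(\Sigma,g)\leq2\pi(k+\gamma+l-1).
$$
\end{theorem}

The proofs of these results use holomorphic functions or conjugate harmonic functions, so they need an orientation. As in \cite{Me}, by the genus of a non-orientable surface we mean the genus of its orientable double cover. In this case Medvedev proved a multiplicative bound.

\begin{theorem}[\cite{Me}]
If $\Sigma$ is non-orientable, of genus $\gamma$ and with $l$ boundary components, then
$$
\overline\sigma_k(\Sigma,g)\leq4\pi k(\gamma+2l).
$$
\end{theorem}

He asked in \cite[Remark 1.1]{Me} for a non-orientable counterpart of Theorem~\ref{orientable}. Our main result provides one.

\begin{theorem}\label{main}
Let $\Sigma$ be a compact non-orientable surface of genus $\gamma$ with $l$ boundary components. Then for every metric $g$ and every $k$ one has
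$$
\overline\sigma_k(\Sigma,g)<2\pi(k+\gamma+l).
$$
\end{theorem}

Here $\gamma+l$ is the first Betti number $b_1(\Sigma)$. Together with Theorem~\ref{orientable} this shows that
$$
\overline\sigma_k(\Sigma,g)\leq2\pi\big(k+b_1(\Sigma)\big)
$$
on every compact surface with boundary.

\begin{remark}
Bounds which do not involve $l$ are also known. The results of \cite{KNPP} and \cite{GKL} give $\overline\sigma_k\leq16\pi k\big[\frac{\gamma+3}2\big]$ on non-orientable surfaces, and the covering method of \cite{Ha} gives bounds of the form $Ak+B\gamma$ with non-sharp constants. A bound independent of $l$ cannot have a coefficient of $k$ smaller than $8\pi$, see \cite{GKL}.
\end{remark}

To discuss sharpness, consider the \emph{conformal Steklov eigenvalues} of a conformal class $c$ and their suprema over all classes,
$$
\sigma_k^*(\Sigma,c)=\sup_{g\in c}\overline\sigma_k(\Sigma,g),\qquad
\sigma_k^*(\Sigma)=\sup_c\sigma_k^*(\Sigma,c).
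$$
With the convention $\sigma_0^*=0$ one has (see \cite{Pe} and \cite[Theorem 1.3]{Me})
\begin{equation}\label{gap}
\sigma_k^*(\Sigma,c)\geq\sigma_{k-1}^*(\Sigma,c)+2\pi .
\end{equation}
Let $T_0$ be the positive root of $T\tanh T=1$.

\begin{theorem}\label{sharp}
Let $\Sigma$ be as in Theorem~\ref{main}. Then $\sigma^*_k(\Sigma,c)/k\to2\pi$ as $k\to\infty$, uniformly in $c$. Moreover, for $k\geq\gamma+l$ one has
\begin{equation}\label{lower}
\sigma_k^*(\Sigma)\geq2\pi k+2\pi(\sqrt3-1)(\gamma+1)+\Big(\frac{4\pi}{T_0}-2\pi\Big)(l-1),
\end{equation}
and therefore
$$
\frac{4\pi}3(\gamma+l)<\sigma_k^*(\Sigma)-2\pi k\leq2\pi(\gamma+l).
$$
\end{theorem}

Theorem~\ref{main} comes from a finer estimate which depends on the conformal class. The class $c$ makes the orientable cover $\wS$ a Riemann surface, and the covering involution $\tau$ is antiholomorphic. We call a holomorphic map $\phi\colon\wS\to\mathbb{CP}^1$, smooth up to the boundary, \emph{antipodal} if
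$$
\phi\circ\tau=-1/\bar\phi .
$$
No boundary condition is imposed on $\phi$. Let $\omega$ be the area form of the round metric of area $4\pi$ on $\mathbb{CP}^1$, and set
$$
a(\phi)=\frac1{4\pi}\int_{\wS}\phi^*\omega,\qquad a(\Sigma,c)=\inf\{a(\phi)\mid\phi\text{ is antipodal}\}.
$$

\begin{theorem}\label{conformal}
Let $\Sigma$ be as in Theorem~\ref{main}. For every conformal class $c$ one has $a(\Sigma,c)<\gamma+1$ and
$$
\sigma_k^*(\Sigma,c)\leq2\pi k+\pi\big(\gamma+2l-1+a(\Sigma,c)\big).
$$
\end{theorem}

On a half-line in the moduli space of the M\"obius band we can find the additive constant exactly. Every conformal class on the M\"obius band $\MB$ is represented by one of the flat bands
$$
\big([-T,T]\times\mathbb R/2\pi\mathbb Z\big)\big/\,(t,\theta)\sim(-t,\theta+\pi),\qquad T>0.
$$
We denote this class by $c_T$.

\begin{theorem}\label{mobius}
For all $T>0$ and all $k$ one has
\begin{equation}\label{mb}
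\sigma_k^*(\MB,c_T)\leq2\pi\coth T+2\pi(k-1).
\end{equation}
If $\coth T\leq\sqrt3$, then \eqref{mb} is an equality for every $k$. In this case the supremum is attained by a smooth metric if and only if $k=1$.
\end{theorem}

The class with $\coth T=\sqrt3$ is that of the critical M\"obius band, for which Fraser and Schoen \cite{FS16} proved that $\overline\sigma_1=\sigma_1^*(\MB)=2\pi\sqrt3$. Higher eigenvalues of rotationally symmetric M\"obius bands were studied in \cite{FSa}. Theorem~\ref{mobius} makes no symmetry assumption.

\subsection{Discussion}
Let us explain the proof of Theorem~\ref{main}. The Dirichlet energy of a holomorphic function $f$ equals $\int_{\partial\Sigma}\bar f\,(-i\partial_sf)\,ds$, and the spectrum of $-i\partial_s$ depends only on the lengths of the boundary components. This is one way to view the arguments of \cite{HPS} and \cite{Ka}.

On a non-orientable surface we replace the constant $i$ in the Cauchy--Riemann equation by an orthogonal complex structure on $\mathbb C^2$ which depends on the point of $\wS$ and changes sign under $\tau$. The new equation makes sense on $\Sigma$ itself. If the complex structure comes from an antipodal map, the solutions are branched minimal surfaces in $\mathbb C^2$. They form a vector space, and their energy is again the quadratic form of a first order operator on the boundary. An index computation then produces enough test functions.

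The description of minimal surfaces in four-space by such an equation is classical, see \cite{ES,BFLPP}. The existence of antipodal maps goes back to Witt \cite{Wi}, and our boundary condition is of the type introduced in \cite{APS}. The new point is their use in the Steklov problem.

We do not determine the optimal additive constant in Theorem~\ref{main}. The lower bound \eqref{lower} is given by a union of critical M\"obius bands, critical catenoids and discs, and we expect it to be the true value.

\begin{conjecture}
For $k\geq\gamma+l$ inequality \eqref{lower} is an equality.
\end{conjecture}

This resembles the Kao--Lai--Osting conjecture on the Laplace eigenvalues of the torus. See \cite{Pi,Kang} for recent progress on the latter.

\subsection*{Plan of the paper}
Section~\ref{analysis} contains the dimension count. In Section~\ref{geometry} we construct antipodal maps and describe the associated line bundles. Theorems~\ref{main} and~\ref{conformal} are proved in Section~\ref{proofmain}, Theorem~\ref{sharp} in Section~\ref{proofsharp}, and Theorem~\ref{mobius} in Section~\ref{proofmobius}.

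\section{Analytic background}\label{analysis}

Let $Y$ be a compact connected oriented Riemannian surface of genus $\gamma$. Let $C_1,\ldots,C_b$ be its boundary components, with lengths $L_1,\ldots,L_b$, and let $s$ be the arc length in the direction of the boundary orientation. Let $E\to Y$ be a Hermitian line bundle with a unitary connection $\nabla$, whose $(1,0)$ and $(0,1)$ parts are denoted by $\partial_\nabla$ and $\bar\partial_\nabla$. Hermitian products are linear in the first argument, and dimensions are complex.

For a local unit section $e$ we have $\nabla e=i\alpha\otimes e$ with a real $1$-form $\alpha$. The $2$-form $\Omega=d\alpha$ does not depend on $e$.

The operator $D=-i\nabla_{\partial_s}$ on $\partial Y$ is self-adjoint. On $C_j$ it has an eigensection $e$ of pointwise norm one, with some eigenvalue $\mu$. The sections $e^{2\pi ims/L_j}e$, $m\in\mathbb Z$, form an orthogonal basis of eigensections, with eigenvalues $\mu+2\pi m/L_j$. Hence the quadratic form
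$$
q(f)=\int_{\partial Y}\langle Df,f\rangle\,ds=\int_{\partial Y}\im\langle\nabla f,f\rangle
$$
is continuous on $H^{1/2}(\partial Y,E)$, and so on $H^1(Y,E)$.

For $\sigma\in\mathbb R$ let $H^1_\sigma\subset H^1(Y,E)$ be the closed subspace of sections whose trace is orthogonal to all eigensections of $D$ with eigenvalue $\geq\sigma$. Then
\begin{equation}\label{below}
q(f)\leq\sigma\int_{\partial Y}|f|^2ds\qquad\text{for }f\in H^1_\sigma,
\end{equation}
and equality holds only if the trace of $f$ vanishes.

\begin{proposition}\label{count}
For every compact linear operator $K\colon H^1_\sigma\to L^2(Y,\Lambda^{0,1}\otimes E)$ one has
$$
\dim\{f\in H^1_\sigma\mid\bar\partial_\nabla f+Kf=0\}\geq
\frac{\sigma L(\partial Y)}{2\pi}-\frac1{2\pi}\int_Y\Omega+1-\gamma-b .
$$
\end{proposition}

\begin{proof}
Recall that a bounded operator with finite-dimensional kernel and closed range has an index in $\mathbb Z\cup\{-\infty\}$. The class of such operators is stable under compact perturbations. The index is unchanged by these perturbations and is constant along norm-continuous paths in the class, see \cite[Chapter IV, \S5]{Kato}. Since the index is at most the dimension of the kernel, it suffices to estimate the index of $\bar\partial_\nabla$ on $H^1_\sigma$ from below.

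\medskip
{\bf Claim 1.} The operator $\bar\partial_\nabla$ on $H^1_\sigma$ has finite-dimensional kernel and closed range. Its index does not change if, keeping the space $H^1_\sigma$ fixed, we replace the metric on $Y$ and the connection on $E$ by any other smooth ones.

\medskip
For a smooth section $f$ one has
$$
d\,\im\langle\nabla f,f\rangle=\big(|\partial_\nabla f|^2-|\bar\partial_\nabla f|^2\big)dv+|f|^2\Omega .
$$
By the Stokes theorem and density, for all $f\in H^1(Y,E)$,
\begin{equation}\label{bochner}
\int_Y|\nabla f|^2dv=2\int_Y|\bar\partial_\nabla f|^2dv+q(f)-\int_Y|f|^2\Omega .
\end{equation}
Together with \eqref{below} this gives
$$
\|f\|_{H^1(Y)}\leq C\big(\|\bar\partial_\nabla f\|_{L^2(Y)}+\|f\|_{L^2(Y)}+\|f\|_{L^2(\partial Y)}\big),\qquad f\in H^1_\sigma .
$$
The maps from $H^1(Y)$ to $L^2(Y)$ and to $L^2(\partial Y)$ are compact, so the kernel is finite-dimensional and the range is closed.

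The form $q$ is the integral of a $1$-form which does not involve the metric. Therefore \eqref{bochner} and the resulting estimate hold on the same space $H^1_\sigma$ for every metric on $Y$. Join two metrics by a segment and identify the corresponding bundles $\Lambda^{0,1}$ by a smooth family of isomorphisms. We get a norm-continuous path of operators, along which the index is constant. Finally, a change of connection is a perturbation of order zero, hence compact. Claim 1 follows.

\medskip
Let $\mu_j$ be the largest eigenvalue of $D$ on $C_j$ which is less than $\sigma$, and let $e_j$ be a corresponding eigensection of pointwise norm one. Attach a unit disc with coordinate $\zeta_j$ to $C_j$ by the rule $\zeta_j=e^{-2\pi is/L_j}$. Extend $E$ to this disc as the trivial bundle, identifying $e_j$ with the constant section $1$. Using collars we obtain a smooth closed oriented surface $\widehat Y$ of genus $\gamma$ and a smooth line bundle $\widehat E\to\widehat Y$.

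\medskip
{\bf Claim 2.} One has $2\pi\deg\widehat E=\sum_j\mu_jL_j-\int_Y\Omega$.

\medskip
Take a section $f$ of $\widehat E$ which equals $1$ on the discs and has transverse zeros. On $Y$, away from the zeros, let $\alpha$ be the connection form of $f/|f|$. Then $\alpha=\mu_j\,ds$ on $C_j$. The integral of $\alpha$ over a small circle around a zero tends to $2\pi$ times the sign of this zero. Since $d\alpha=\Omega$, the Stokes theorem proves Claim 2.

\medskip
Now choose a metric on $\widehat Y$ for which the $\zeta_j$ are holomorphic coordinates on the discs, and a connection on $\widehat E$ which is trivial on the discs. They make $\widehat E$ a holomorphic line bundle over a closed Riemann surface. Let $h^0$ and $h^1$ be the dimensions of the kernel and the cokernel of its Dolbeault operator $\bar\partial\colon H^1\to L^2$. By Claim 1 we may use the restriction of this operator to $Y$ to compute the index on $H^1_\sigma$.

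Suppose that a section in $H^1(\widehat Y,\widehat E)$ is holomorphic on the discs. Its trace on $C_j$ is a series in the sections $e^{-2\pi ims/L_j}e_j$, $m\geq0$, whose eigenvalues are at most $\mu_j<\sigma$. So its restriction to $Y$ belongs to $H^1_\sigma$. This has two consequences.

First, holomorphic sections of $\widehat E$ restrict injectively to the kernel of $\bar\partial$ on $H^1_\sigma$. This kernel therefore has dimension at least $h^0$.

Second, extend a form in $L^2(Y,\Lambda^{0,1}\otimes E)$ by zero to $\widehat Y$. If it satisfies $h^1$ linear conditions, then it equals $\bar\partial f$ for some $f\in H^1(\widehat Y,\widehat E)$, and $f$ is holomorphic on the discs. So the cokernel of $\bar\partial$ on $H^1_\sigma$ has dimension at most $h^1$.

By the Riemann--Roch theorem,
$$
\ind\bar\partial_\nabla\big|_{H^1_\sigma}\geq h^0-h^1=\deg\widehat E+1-\gamma .
$$
It remains to apply Claim 2 and the inequalities $\mu_jL_j\geq\sigma L_j-2\pi$.
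\end{proof}

\begin{remark}
For the trivial bundle and $K=0$, Proposition~\ref{count} together with \eqref{below} and \eqref{bochner} gives Theorem~\ref{orientable}.
\end{remark}

\section{Geometric background}\label{geometry}

\subsection{Antipodal maps}
We identify $w\in\mathbb C\cup\{\infty\}$ with the line in $\mathbb C^2$ spanned by $(1,w)$. The antipodal map $w\mapsto-1/\bar w$ sends a line to its orthogonal complement. It is induced by the antilinear map $j(u,v)=(-\bar v,\bar u)$, which satisfies $j^2=-1$.

The next lemma is a classical fact about real curves without real points, see \cite{Wi} and \cite{BHH}. We include a proof because we need the bound on the degree.

\begin{lemma}\label{witt}
Let $X$ be a closed connected Riemann surface of genus $\gamma$ and let $\tau$ be an antiholomorphic involution of $X$ without fixed points. Then there is a non-constant meromorphic function $\phi$ on $X$ of degree at most $\gamma+1$ such that $\phi\circ\tau=-1/\bar\phi$.
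\end{lemma}

\begin{proof}
A generic section of the rank three bundle $(X\times\mathbb R^3)/(\tau,-1)$ over the surface $X/\tau$ has no zeros. Normalizing it, we get a smooth map $X\to\mathbb S^2=\mathbb{CP}^1$ which intertwines $\tau$ with the antipodal map. It defines a smooth line subbundle $B\subset X\times\mathbb C^2$ with $jB_x=B_{\tau x}$. The $(0,1)$ part of the induced connection makes $B$ a holomorphic line bundle.

The operator $\mathbf js=j\circ s\circ\tau$ on sections of $B$ commutes with the connection. Since $j$ is antilinear and $\tau$ is antiholomorphic, $\mathbf j$ acts on the Dolbeault complex of $B$. This action is antilinear and $\mathbf j^2=-1$. Hence $H^0(X,B)$ and $H^1(X,B)$ are even-dimensional, and by the Riemann--Roch theorem $\deg B\equiv\gamma+1\pmod2$.

Choose $m\in\mathbb Z$ with $\deg B+2m=\gamma+1$, and a point $p\in X$. The divisor $m(p+\tau p)$ is $\tau$-invariant, so $\mathbf j$ acts on the holomorphic sections of $B'=B(mp+m\tau p)$. This bundle has degree $\gamma+1$, and by the Riemann--Roch theorem it has a holomorphic section $s\neq0$. Define $\phi$ by $\mathbf js=\phi s$. Being a quotient of two holomorphic sections of $B'$, the function $\phi$ has degree at most $\gamma+1$. Applying $\mathbf j$ once more we find
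$$
-s=\overline{\phi\circ\tau}\;\phi\,s .
$$
Thus $\phi\circ\tau=-1/\bar\phi$. No constant satisfies this identity.
\end{proof}

\subsection{The line bundle of an antipodal map}
Let $\phi\colon\wS\to\mathbb{CP}^1$ be antipodal. Let $E\subset\wS\times\mathbb C^2$ be the holomorphic line subbundle with fibre $\phi(x)$ at $x$, and let $P$ be the orthogonal projection onto $E$. We equip $E$ with the connection $\nabla=P\,d$.

\begin{lemma}\label{bundle}
One has $P\circ\tau=1-P$ and $\int_{\wS}\Omega=2\pi a(\phi)$. In any local holomorphic coordinate $z$,
\begin{equation}\label{hol}
P_{\bar z}P=0,\qquad P_z(1-P)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity says that $E_{\tau x}=E_x^\perp$. For the unit section $(1,\phi)/\sqrt{1+|\phi|^2}$ the connection form is $\alpha=\im(\bar\phi\,d\phi)/(1+|\phi|^2)$. Hence $\Omega=\frac12\phi^*\omega$, which gives the second identity.

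Let $v$ be a local non-vanishing holomorphic section of $E$. Differentiating $Pv=v$ we get $P_{\bar z}v=0$, that is, $P_{\bar z}P=0$. The adjoint identity is $PP_z=0$. Therefore $P_z=(P^2)_z=P_zP$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{conformal}}\label{proofmain}

Fix a metric $g\in c$ and lift it to $\wS$. The surface $\wS$ is connected, has genus $\gamma$ and $2l$ boundary components, and $L(\partial\wS)=2L_g(\partial\Sigma)$.

Attach a disc to each boundary component of $\Sigma$ and extend $g$ smoothly to the resulting closed surface. Its orientable cover $X\supset\wS$ satisfies the assumptions of Lemma~\ref{witt}. The function $\phi$ given by that lemma is non-constant, so $\phi^*\omega$ has positive integral over $X\setminus\wS$. Hence
\begin{equation}\label{area}
a(\Sigma,c)\leq a\big(\phi|_{\wS}\big)<\deg\phi\leq\gamma+1 .
\end{equation}

Now let $\phi$ be any antipodal map, and let $E$ and $P$ be as in Lemma~\ref{bundle}. To a section $f\in H^1(\wS,E)$ we associate the $\mathbb C^2$-valued functions
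$$
f'=f\circ\tau,\qquad F=f+f' .
$$
The function $F$ is $\tau$-invariant, so it descends to $\Sigma$. Since $f'$ takes values in $E^\perp$, we have $PF=f$ and
\begin{equation}\label{norm}
\int_{\partial\wS}|F|^2ds=2\int_{\partial\wS}|f|^2ds .
\end{equation}
Our test functions are the solutions of the equation
\begin{equation}\label{CR}
P\,\bar\partial F=0 .
\end{equation}
Put $\sigma=\sigma_k(g)$ and let $V$ be the space of all $f\in H^1_\sigma$ which satisfy \eqref{CR}.

\medskip
{\bf Claim 1.} One has
$$
\dim V\geq\frac{\overline\sigma_k(\Sigma,g)}{\pi}-a(\phi)+1-\gamma-2l .
$$

\begin{proof}
Differentiating $Pf'=0$ we get $P\bar\partial f'=-(\bar\partial P)f'$. Therefore
$$
P\,\bar\partial F=\bar\partial_\nabla f+Kf,\qquad Kf=-(\bar\partial P)(f\circ\tau).
$$
The operator $K$ is complex linear and bounded on $L^2$, so it is compact as an operator from $H^1$ to $L^2$. Apply Proposition~\ref{count} with $Y=\wS$ and $b=2l$, and use Lemma~\ref{bundle}.
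\end{proof}

{\bf Claim 2.} If $f\in H^1(\wS,E)$ satisfies \eqref{CR}, then
$$
\int_{\wS}|dF|^2dv=2q(f).
$$

\begin{proof}
Let $J=2P-1$. This is a Hermitian matrix with $J^2=1$, and $JF=f-f'$. First let $f$ be an arbitrary smooth section and consider the $1$-form
$$
\eta=\im\langle J\,dF,F\rangle
=\im\big(\langle df,f\rangle-\langle df',f'\rangle+\langle df',f\rangle-\langle df,f'\rangle\big).
$$
Since $\langle f',f\rangle=0$, we have $\langle df',f\rangle=-\overline{\langle df,f'\rangle}$. So the last two terms add up to a real form, and
$$
\eta=\im\langle\nabla f,f\rangle-\tau^*\im\langle\nabla f,f\rangle .
$$
The involution $\tau$ reverses the orientation of $\partial\wS$. Hence the Stokes theorem gives
\begin{equation}\label{stokes}
2q(f)=\int_{\wS}d\eta .
\end{equation}
In a holomorphic coordinate $z=x+iy$ one has
\begin{equation}\label{deta}
d\eta=\im\big(2\langle JF_y,F_x\rangle+\langle J_xF_y-J_yF_x,F\rangle\big)\,dx\wedge dy .
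\end{equation}
This expression contains only first derivatives of $F$. By density, \eqref{stokes} holds for all $f\in H^1(\wS,E)$, with $d\eta$ defined by \eqref{deta}.

Now assume \eqref{CR}. Pulling this equation back by $\tau$ we get $(1-P)\partial F=0$. Thus $F_z\in E$ and $F_{\bar z}\in E^\perp$ almost everywhere. It follows that
$$
JF_y=iJ(F_z-F_{\bar z})=i(F_z+F_{\bar z})=iF_x .
$$
In particular $|F_y|=|F_x|$, and $\im\,2\langle JF_y,F_x\rangle=|F_x|^2+|F_y|^2$. Moreover, by \eqref{hol},
$$
J_xF_y-J_yF_x=4i\,(P_{\bar z}F_z-P_zF_{\bar z})=0 .
$$
Hence $d\eta=|dF|^2dv$, and the claim follows from \eqref{stokes}.
\end{proof}

{\bf Claim 3.} One has $\dim V\leq2k$.

\begin{proof}
Let $0\neq f\in V$. The trace of $f$ is not zero. Indeed, otherwise Claim 2 would show that $F$ is a constant vanishing on the boundary, and then $f=PF=0$. So by Claim 2, \eqref{below} and \eqref{norm},
\begin{equation}\label{negative}
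\int_{\Sigma}|dF|^2dv<\sigma_k(g)\int_{\partial\Sigma}|F|^2ds .
\end{equation}
Let $u_0,\ldots,u_{k-1}$ be orthonormal Steklov eigenfunctions of $(\Sigma,g)$ with eigenvalues $\sigma_0(g),\ldots,\sigma_{k-1}(g)$. If $\dim V>2k$, then there is a non-zero $f\in V$ for which both components of $F$ are orthogonal to all the $u_i$ in $L^2(\partial\Sigma)$. The variational characterization of $\sigma_k(g)$, applied to the real and imaginary parts of these components, contradicts \eqref{negative}.
\end{proof}

Claims 1 and 3 yield
$$
\overline\sigma_k(\Sigma,g)\leq2\pi k+\pi\big(\gamma+2l-1+a(\phi)\big).
$$
Take the supremum over $g\in c$ and the infimum over $\phi$. Together with \eqref{area} this proves Theorem~\ref{conformal}. Substituting \eqref{area} into the estimate we obtain
$$
\overline\sigma_k(\Sigma,g)\leq\sigma_k^*(\Sigma,c)<2\pi(k+\gamma+l),
$$
which is Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}

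By \eqref{gap} and Theorem~\ref{main} we have $2\pi k\leq\sigma_k^*(\Sigma,c)\leq2\pi(k+\gamma+l)$ for every $c$. This gives the uniform limit and the upper bound.

For the lower bound we use the gluing theorem of Fraser and Schoen \cite{FS20}. Given finitely many compact Riemannian surfaces with boundary, join them in a chain by thin strips attached to their boundaries. The theorem provides metrics on the resulting surface whose boundary lengths and Steklov eigenvalues converge to those of the disjoint union.

Let $k\geq\gamma+l$. We take the following $k$ surfaces:
\begin{itemize}
\item $\gamma+1$ flat M\"obius bands with $\coth T=\sqrt3$, for which $\overline\sigma_1=2\pi\sqrt3$ by \eqref{lambda} below;
\item $l-1$ flat cylinders $[-T_0,T_0]\times\mathbb R/2\pi\mathbb Z$, for which $\sigma_1=\min\{\tanh T_0,1/T_0\}$ and so $\overline\sigma_1=4\pi/T_0$;
\item $k-\gamma-l$ Euclidean discs, for which $\overline\sigma_1=2\pi$.
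\end{itemize}
Rescale each of them so that $\sigma_1=1$. Their disjoint union has $k$ components, hence $\sigma_k=1$. Its boundary length equals the right-hand side of \eqref{lower}. The glued surface has $\gamma+1$ cross-caps and $l$ boundary components, so it is diffeomorphic to $\Sigma$. This proves \eqref{lower}.

Finally, $\sqrt3-1>2/3$. Also $e^{12/5}>11$, which means that $\tanh(6/5)>5/6$. Hence $T_0<6/5$ and $4\pi/T_0-2\pi>4\pi/3$. \qed

\section{Proof of Theorem~\ref{mobius}}\label{proofmobius}

We identify the boundary $\{t=T\}$ of the band with the unit circle by $z=e^{i\theta}$. For $m\geq0$ the harmonic extension of $e^{im\theta}$ to the band is
$$
\frac{\cosh mt}{\cosh mT}\,e^{im\theta}\quad\text{for even $m$},\qquad
\frac{\sinh mt}{\sinh mT}\,e^{im\theta}\quad\text{for odd $m$}.
$$
So the Steklov eigenvalues of the flat metric are
\begin{equation}\label{lambda}
\lambda_m=\begin{cases}m\tanh mT&\text{for even $m$},\\ m\coth mT&\text{for odd $m$},\end{cases}
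\end{equation}
and the harmonic extension of $f=\sum_{m\geq0}f_me^{im\theta}$ has energy $2\pi\sum\lambda_m|f_m|^2$.

Put $\delta=\coth T-1>0$. The quantity $m(\coth mT-1)=2m/(e^{2mT}-1)$ is strictly decreasing in $m$. Therefore
\begin{equation}\label{symbol}
\lambda_m\leq m+\delta\quad\text{for all $m\geq0$, with equality only for $m=1$.}
\end{equation}

\subsection{Inequality $\leq$}
Let $g\in c_T$ have boundary length element $\rho\,d\theta$. Put $\sigma=\sigma_k(g)$ and
$$
\nu=\frac{\overline\sigma_k(\MB,g)}{2\pi}-\delta .
$$
Inequality \eqref{mb} amounts to $\nu\leq k$.

The function $\sigma\rho-\delta-\nu$ has mean zero, so it is the derivative of a smooth real periodic function $\psi$. Let $h$ be holomorphic in the unit disc and smooth up to the boundary, with $\im h=\psi/2$ on the circle. For a polynomial $p\neq0$ of degree at most $k$ consider the following functions on the circle:
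$$
f=pe^{h},\qquad u=pe^{\bar h}=e^{-i\psi}f .
$$
Their Fourier coefficients satisfy $f_m=0$ for $m<0$ and $u_m=0$ for $m>k$. By the choice of $\psi$,
$$
(-i\partial_\theta+\delta-\sigma\rho)f=e^{i\psi}(-i\partial_\theta-\nu)u .
$$
Taking the $L^2$ product with $f$ we obtain
\begin{equation}\label{identity}
\sum_{m\geq0}\lambda_m|f_m|^2-\frac{\sigma}{2\pi}\int_0^{2\pi}|f|^2\rho\,d\theta
=-\sum_{m\geq0}(m+\delta-\lambda_m)|f_m|^2-\sum_{m\leq k}(\nu-m)|u_m|^2 .
\end{equation}

The polynomials of degree at most $k$ form a space of dimension $k+1$. So we can choose $p\neq0$ such that $f$ is orthogonal in $L^2(\rho\,d\theta)$ to the first $k$ Steklov eigenfunctions of $g$. Since the energy is conformally invariant, the left-hand side of \eqref{identity} is then non-negative. If $\nu>k$, the right-hand side is negative by \eqref{symbol}. Hence $\nu\leq k$.

\subsection{Inequality $\geq$}
By \eqref{lambda} the flat metric has $\sigma_1=\min\{\coth T,2\tanh2T\}$. The inequality $\coth T\leq2\tanh2T$ is equivalent to $\coth T\leq\sqrt3$. Under this assumption the flat metric has $\overline\sigma_1=2\pi\coth T$, so it attains the bound \eqref{mb} for $k=1$. By \eqref{gap}, equality holds in \eqref{mb} for all $k$.

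\subsection{Non-existence of maximizers for $k\geq2$}
Suppose that a smooth metric attains the right-hand side of \eqref{mb}, that is, $\nu=k$. Choose $p$ as above. Then both sums on the right-hand side of \eqref{identity} vanish. By \eqref{symbol}, $f$ is a non-zero multiple of $z$, while $u$ is a non-zero multiple of $z^k$. Since $u=e^{-i\psi}f$ and $\psi$ is periodic, $f$ and $u$ have the same winding number. Thus $k=1$. \qed

\end{document}
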